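\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GD}{\mathcal{G}}
\newcommand{\GR}{G^{\diamond}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\expo}{Exp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The critical $Z$-invariant Ising model:\\ a short proof of the local formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutillier and de Tili\`ere \cite{BdT} found a local contour-integral formula for an inverse Kasteleyn matrix of the critical $Z$-invariant Ising model on the Fisher graph. Most of their proof goes into constructing and comparing angular sectors free of poles. We give a short, self-contained proof which does without this construction. Each vertex of the Fisher graph is attached to an edge or a rhombus of the diamond graph, and the logarithm is cut in the direction joining the two centers. A single monotonicity lemma shows that this cut can be moved without meeting a pole, except next to the diagonal, where one residue is collected.
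\end{abstract}

\section{Introduction}

Fisher \cite{Fisher} showed how to encode the Ising model on a planar graph $G$ as a dimer model on a decorated graph $\GD$. Edge probabilities of this dimer model are computed from an inverse of its Kasteleyn matrix $K$, so it is valuable to know such an inverse explicitly. When $G$ is isoradial and carries Baxter's critical $Z$-invariant coupling constants \cite{Baxter}, Boutillier and de Tili\`ere \cite{BdT} obtained one whose coefficients are {\em local}, with no periodicity required of $G$. From it they derived a Gibbs measure and Baxter's formula for the free energy.

The purpose of this paper is to give a short proof of their main theorem. Here is an informal version; the full statement is Theorem \ref{thm:main} in Section \ref{sec:statement}.

\begin{thm}[\cite{BdT}]\label{thm:intro}
The matrix with coefficients
\[
K^{-1}_{x,y}=\frac{1}{(2\pi)^2}\oint_{\mathcal C_{x,y}}f_x(\lambda)f_y(-\lambda)\expo_{\xb,\yb}(\lambda)\log\lambda\ud\lambda+C_{x,y}
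\]
satisfies $KK^{-1}=\Id$. Here $f_x$ is an explicit rational function, $\expo$ is the discrete exponential, and $C_{x,y}\in\{0,\pm\frac14\}$ vanishes unless $x$ and $y$ lie in the same decoration. The contour surrounds the poles and avoids a half-line $d_{x,y}$ issued from $0$.
\end{thm}

A few comments place the proof with respect to earlier work.

\begin{enumerate}
\item The difficulty is to show that one cut serves for the three neighbors of a vertex. In \cite{BdT}, the poles are recorded in a path of the diamond graph, the path is completed to a convex polygon by an algorithm from \cite{dT07}, and a pole-free sector is read off the polygon. Sectors of nearby vertices are then compared case by case, according to which train-tracks are shared and which separate $x$ from $y$. The elliptic extension by Boutillier, de Tili\`ere and Raschel \cite{BdTR}, on a variant of the Fisher graph, also places its contours in pole-free sectors.

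\item A second route, due to de Tili\`ere \cite{dT21} and building on Dub\'edat \cite{Dubedat}, expresses the inverse through that of an auxiliary bipartite graph, for which a local formula must in turn be proved or quoted. A related fermionic kernel is built from discrete exponentials in \cite[Section 5]{CIM}.

\item The strategy of integrating functions in the kernel of $K$ is Kenyon's \cite{Kenyon}. So is the idea that monotonicity of train-tracks keeps the poles off the half-line directed from one vertex to the other; see also \cite[Appendix]{CS}. The function $h$ in Lemma \ref{lem:ray} is a coordinate of the classical lift of a rhombus tiling to a cubic lattice \cite{dB,BMS}. The functions $f_x$, the constants $C_{x,y}$ and the algebraic identities they satisfy come from \cite{BdT}. We prove all of these facts again.

\item It is remarked in \cite{BdT} that Kenyon's geometric argument does not apply to $\GD$, which is not isoradial. Our observation is that it does apply once vertices of $\GD$ are replaced by {\em cells} of the rhombus tiling, within which the two points defining the direction of the cut move freely. This is Lemma \ref{lem:ray}. It replaces the paths, the polygons and the comparison of sectors. What remains is Cauchy's theorem and a table with four lines.
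\end{enumerate}

\noindent{\bf Outline of the paper}
\begin{itemize}
\item[] Section \ref{sec:model}: the Fisher graph and its Kasteleyn matrix.
\item[] Section \ref{sec:formula}: ingredients of the formula, and statement of Theorem \ref{thm:main}.
\item[] Section \ref{sec:proof}: proof of Theorem \ref{thm:main}.
\item[] Section \ref{sec:compare}: check that the contours of \cite{BdT} are among those of Theorem \ref{thm:main}.
\end{itemize}

\section{Critical dimer model on the Fisher graph}\label{sec:model}

\subsection{Isoradial graph and Fisher graph}

Let $G$ be an infinite isoradial graph in the plane $\CC$: each face is inscribed in a unit circle and contains its center. Joining each center to the vertices of its face gives the {\em diamond graph} $\GR$. Its faces are unit rhombi, and each has an edge of $G$ as a diagonal. We use only that these rhombi are non-degenerate and form a locally finite tiling of the plane; no uniform bound on their angles is needed. A {\em cell} is an open edge or an open rhombus of $\GR$. Cells are convex and pairwise disjoint.

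Let $\xb$ be a vertex of $G$ and $R$ a rhombus at $\xb$. Write the vertices of $R$ as
\[
\xb,\quad \xb+a,\quad \xb+a+b,\quad \xb+b,\qquad\text{with } b=ae^{2i\theta},\ \ 0<\theta<\tfrac\pi2 .
\]
The {\em Fisher graph} $\GD$ has one triangle $(v,w,z)$ for each such pair $(\xb,R)$, see Figure \ref{fig}. We say that its vertices are of type $v$, $w$, $z$, and attach to them the cells
\[
P_v=R,\qquad P_w=(\xb,\xb+b),\qquad P_z=(\xb,\xb+a).
\]
Every cell is attached to exactly two vertices, denoted $x$ and $x^*$. They are joined by an edge, called a {\em link}, and $\GD$ has no other edges. In the labeling of \cite{BdT}, $w_k^*=z_{k+1}$, and $vv^*$ is the edge inherited from $G$.

The triangles at $\xb$ form its {\em decoration}. We write $\xb$, $\yb$ for the vertices of $G$ whose decorations contain $x$, $y$. Besides the triangles, $\GD$ has one face around each center of a face of $G$, and one face around each vertex of $G$. The boundary of the latter is the {\em inner cycle} of the decoration.

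\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,>=stealth]
\draw[gray] (0,0)--(3,-1.8)--(6,0)--(3,1.8)--cycle;
\node[left] at (0,0) {$\xb$};
\node[right] at (6,0) {$\xb+a+b$};
\node[above] at (3,1.8) {$\xb+b$};
\node[below] at (3,-1.8) {$\xb+a$};
\coordinate (v) at (2.5,0); \coordinate (w) at (1.73,0.51); \coordinate (z) at (1.73,-0.51);
\coordinate (vs) at (3.5,0); \coordinate (wp) at (4.27,-0.51); \coordinate (zp) at (4.27,0.51);
\coordinate (ws) at (1.27,1.29); \coordinate (zs) at (1.27,-1.29);
\foreach \s/\t in {v/z,z/w,w/v,vs/zp,zp/wp,wp/vs} \draw[->,shorten >=2pt] (\s)--(\t);
\draw[very thick] (v)--(vs) (w)--(ws) (z)--(zs) (wp)--(4.73,-1.29) (zp)--(4.73,1.29);
\foreach \s in {v,w,z,vs,wp,zp,ws,zs} \fill (\s) circle (1.4pt);
\node[above] at (v) {$v$}; \node[above] at (vs) {$v^*$};
\node[above right] at (w) {$w$}; \node[below right] at (z) {$z$};
\node[below left] at (wp) {$w'$}; \node[above left] at (zp) {$z'$};
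\node[left] at (ws) {$w^*$}; \node[left] at (zs) {$z^*$};
\end{tikzpicture}
\caption{The two triangles in a rhombus. Links are drawn thick.}\label{fig}
\end{figure}

\subsection{Kasteleyn matrix}

The critical weight is $\cot\frac\theta2$ on a link $vv^*$ and $1$ on all other edges. As in \cite{BdT}, fix a Kasteleyn orientation (each face has an odd number of clockwise edges) in which the triangles are oriented clockwise, that is $v\to z\to w\to v$. For adjacent vertices, let $\eps_{x,x'}=1$ if $x\to x'$, and $\eps_{x,x'}=-1$ otherwise. The {\em Kasteleyn matrix} has $K_{x,x'}$ equal to $\eps_{x,x'}$ times the weight of $xx'$, and to $0$ for non-adjacent vertices. Thus, for any function $g$ on the vertices and any triangle,
\begin{equation}\label{eq:K}
\begin{aligned}
(Kg)_w&=g_v-g_z+K_{w,w^*}\,g_{w^*},\\
(Kg)_z&=g_w-g_v+K_{z,z^*}\,g_{z^*},\\
(Kg)_v&=g_z-g_w+K_{v,v^*}\,g_{v^*}.
\end{aligned}
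\end{equation}
An {\em inverse Kasteleyn matrix} is a matrix $K^{-1}$ with $KK^{-1}=\Id$.

\section{Local formula for an inverse Kasteleyn matrix}\label{sec:formula}

\subsection{The functions $f_x$}

We need square roots of the vectors $a$ and $b$ which are compatible with the orientation. Let $(v^*,w',z')$ denote the other triangle in the rhombus of $(v,w,z)$.

\begin{lem}\label{lem:angles}
There are angles $\alpha_w,\alpha_z\in\RR/4\pi\ZZ$ such that, for every triangle, $e^{i\alpha_z}=a$, $e^{i\alpha_w}=b$, and
\begin{equation}\label{eq:angles}
\alpha_w=\alpha_z+2\theta,\qquad
\alpha_{w^*}=\alpha_w+(1-\eps_{w,w^*})\pi,\qquad
\alpha_{w'}=\alpha_w-\eps_{v,v^*}\pi .
\end{equation}
They are unique up to a common shift by $2\pi$.
\end{lem}

\begin{proof}
With $\alpha_v=\alpha_z+\theta$, the rules prescribe an increment of $\alpha$ along each edge. It is $\theta$ along $zv$ and $vw$, $2\theta$ along $zw$, $0$ along $ww^*$ and $-\pi$ along $vv^*$, with an extra $2\pi$ for a link traveled against its orientation. Modulo $2\pi$, these are the increments of the arguments of $a$, $a+b$, $b$. So it suffices to check that they add up to $0$ modulo $4\pi$ around each face. This is clear for triangles.

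Travel an inner cycle counterclockwise: $z,w,w^*,\dots$ The sum is $\sum2\theta=2\pi$, plus the extra terms. The edges $zw$ are counterclockwise, so the number of extra terms is the number of clockwise edges, which is odd.

Travel a face of the remaining kind clockwise: $z,v,v^*,w',w'^*,\dots$ The sum is $\sum(2\theta-\pi)=-2\pi$, plus the extra terms. The edges $zv$ and $v^*w'$ are counterclockwise, so an odd number of links are clockwise. The face has an even number of links, so the number of extra terms is odd again.
\end{proof}

For each triangle, put $r=e^{i\alpha_z/2}$ and $s=e^{i\alpha_w/2}=re^{i\theta}$, and define
\[
f_w(\lambda)=\frac{s}{b-\lambda},\qquad f_z(\lambda)=-\frac{r}{a-\lambda},\qquad f_v=f_w+f_z .
\]

\subsection{Discrete exponential functions}

Following \cite{Mercat,Kenyon}, attach a rational function $e_u$ to each vertex $u$ of $\GR$. Set $e_u=1$ at one vertex, and require that along every edge from $u$ to $u+c$,
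\begin{equation}\label{eq:exp}
e_{u+c}(\lambda)=\frac{c+\lambda}{c-\lambda}\,e_u(\lambda).
\end{equation}
Opposite steps have inverse factors, so this is consistent around each rhombus. All zeros and poles of $e_u$ have modulus $1$, and $e_u(-\lambda)=1/e_u(\lambda)$. The discrete exponential is $\expo_{\xb,\yb}=e_\xb/e_\yb$. With $\psi_x=f_x\,e_\xb$, the rational part of the integrand is
\begin{equation}\label{eq:F}
F_{x,y}(\lambda):=f_x(\lambda)f_y(-\lambda)\expo_{\xb,\yb}(\lambda)=\psi_x(\lambda)\psi_y(-\lambda).
\end{equation}

\subsection{Inverse Kasteleyn matrix}\label{sec:statement}

Let $m_x$ be the center of the cell $P_x$. Define $d_{x,y}$ to be the half-line from $0$ with direction
\begin{equation}\label{eq:d}
\begin{cases}
m_y-m_x&\text{if }P_x\neq P_y,\\
-ib,\quad ia,\quad -(a+b)&\text{if $P_x=P_y$ and $y$ is of type $w$, $z$, $v$ respectively.}
\end{cases}
\end{equation}
In the second line, $a$ and $b$ are the vectors of the triangle of $y$; the direction is that of the link from $y^*$ to $y$ in Figure \ref{fig}. Note that $d_{x^*,y}=d_{x,y}$ in all cases.

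The constant $C_{x,y}$ is $0$ unless $x$ and $y$ lie on the same inner cycle. If they do, let $n(x,y)$ be the number of clockwise edges on the clockwise arc from $x$ to $y$, with $n(y,y)=0$, and set
\[
C_{x,y}=\begin{cases}-\frac14&\text{if $x=y$ is of type $z$},\\[2pt]
\frac14(-1)^{n(x,y)}&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:main}
For all vertices $x,y$ of $\GD$, the function $F_{x,y}$ has no pole on $d_{x,y}$. Let $\mathcal C_{x,y}$ be a counterclockwise simple closed curve which surrounds its poles and avoids $d_{x,y}$, and let $\log$ be any branch of the logarithm on $\CC\setminus d_{x,y}$. Then
\begin{equation}\label{eq:main}
K^{-1}_{x,y}=\frac{1}{(2\pi)^2}\oint_{\mathcal C_{x,y}}f_x(\lambda)f_y(-\lambda)\expo_{\xb,\yb}(\lambda)\log\lambda\ud\lambda+C_{x,y}
\end{equation}
defines an inverse Kasteleyn matrix.

When $P_x\ne P_y$, the value of \eqref{eq:main} does not change if $d_{x,y}$ is replaced by any pole-free half-line with direction $q-p\neq0$, where $p$ and $q$ lie in the closures of $P_x$ and $P_y$.
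\end{thm}

\begin{rem}
The formula is local. Given a path of $G$ from $\yb$ to $\xb$, the integrand, the half-line and the constant are determined by the rhombi touching the path and by the orientation of $\GD$ along it.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sec:kernel} collects the linear relations between the functions $\psi_x$, and Section \ref{sec:ray} contains the geometric lemma. We apply $K$ to the integral term in Section \ref{sec:integral}, and to the constant term in Section \ref{sec:constant}.

\subsection{Kernel of $K$}\label{sec:kernel}

\begin{prop}\label{prop:kernel}
For every triangle,
\begin{equation}\label{eq:rel}
\psi_v=\psi_w+\psi_z,\qquad K_{w,w^*}\psi_{w^*}=-\psi_w,\qquad K_{z,z^*}\psi_{z^*}=\psi_z,\qquad K_{v,v^*}\psi_{v^*}=\psi_w-\psi_z .
\end{equation}
Moreover, $\psi_x$ is a linear combination, with constant coefficients, of the functions $e_u$ with $u$ a vertex of $P_x$.
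\end{prop}

By \eqref{eq:K}, these relations give $K\psi=0$.

\begin{proof}
The first relation is the definition of $f_v$. By \eqref{eq:angles}, $f_{w^*}=-\eps_{w,w^*}f_w$. This is the second relation, and the third is the same identity read from the other end of the link. For the fourth, use $a=r^2$ and $b=s^2$ to get
\[
f_w+f_z=\frac{(r-s)(rs+\lambda)}{(a-\lambda)(b-\lambda)},\qquad
f_w-f_z=\frac{(r+s)(rs-\lambda)}{(a-\lambda)(b-\lambda)} .
\]
In the triangle of $v^*$, the roots $r,s$ are multiplied by $-i\eps_{v,v^*}$, by \eqref{eq:angles}. Hence
\[
\psi_{v^*}=\frac{i\eps_{v,v^*}(r-s)(rs-\lambda)}{(a+\lambda)(b+\lambda)}\,e_{\xb+a+b}
=\frac{i\eps_{v,v^*}(r-s)(rs-\lambda)}{(a-\lambda)(b-\lambda)}\,e_{\xb},
\]
and the relation follows from $i\cot\frac\theta2\,(r-s)=r+s$. Finally, \eqref{eq:exp} gives
\[
\psi_w=\frac{e_\xb+e_{\xb+b}}{2s},\qquad \psi_z=-\frac{e_\xb+e_{\xb+a}}{2r},
\]
and $\psi_v$ is their sum.
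\end{proof}

\subsection{Half-lines free of poles}\label{sec:ray}

\begin{lem}\label{lem:ray}
Let $P\neq Q$ be two cells, and let $p\in P$, $q\in Q$. If $u$ is a vertex of $P$ and $u'$ is a vertex of $Q$, then $e_u/e_{u'}$ has no pole on the half-line $\RR_+(q-p)$. Consequently, $F_{x,y}$ has no pole on it whenever $P_x\subset\overline P$ and $P_y\subset\overline Q$.
\end{lem}

\begin{proof}
The only possible pole is $c=(q-p)/|q-p|$. For a vertex $t$ of $\GR$, let $h(t)\in\ZZ$ be the order of $c$ as a pole of $e_t$, zeros being counted negatively. We must show that $h(u)\le h(u')$.

By \eqref{eq:exp}, $h$ changes by $\pm1$ along a step $\pm c$ and is unchanged along any other step. It therefore extends to a continuous function on the plane which is affine on each rhombus, and cells are of two kinds.
\begin{itemize}
\item The closed cell contains no edge parallel to $c$. Then $h$ is constant on it.
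\item The cell is a union of open unit segments with direction $c$. Along each of them, $h$ increases from its minimum on the closed cell to its maximum.
\end{itemize}
In particular, $h$ is non-decreasing along the segment from $p$ to $q$. Let $p'$ be the point where this segment leaves $P$, and $q'$ the point where it enters $Q$. Since $P$ and $Q$ are convex and disjoint, $p'$ does not come after $q'$. For either kind of cell, $h(p')=\max_{\overline P}h$ and $h(q')=\min_{\overline Q}h$. Thus
\[
h(u)\le h(p')\le h(q')\le h(u').
\]
The last assertion follows because, by \eqref{eq:F} and Proposition \ref{prop:kernel}, $F_{x,y}$ is a linear combination of such quotients $e_u/e_{u'}$.
\end{proof}

\subsection{The integral term}\label{sec:integral}

Each $F=F_{x,y}$ is a rational function with poles on the unit circle, and is $O(\lambda^{-2})$ at infinity. For a half-line $d$ from $0$ to $\infty$ containing no pole, put
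\[
J_d(F)=\frac{1}{2\pi i}\int_d F(\lambda)\ud\lambda .
\]
Cauchy's theorem gives two facts.
\begin{itemize}
\item[(i)] The integral term of \eqref{eq:main}, taken with the cut $d$, equals $J_d(F_{x,y})$. Indeed, the contour can be opened onto the two sides of $d$, where the values of $\log\lambda$ differ by $2\pi i$.
\item[(ii)] When $d$ turns clockwise, $J_d(F)$ changes by the sum of the residues that $d$ crosses. When $d$ turns counterclockwise, it changes by minus that sum.
\end{itemize}

The last assertion of Theorem \ref{thm:main} is now immediate. Move $(p,q)$ along a straight line to $(m_x,m_y)$. The pair lies in $P_x\times P_y$ at all positive times, so by Lemma \ref{lem:ray} the half-line crosses no pole.

From now on, fix $y$ and write $I_x=J_{d_{x,y}}(F_{x,y})$, $C_x=C_{x,y}$, and $\delta_x=\delta_{x,y}$.

\begin{prop}\label{prop:jump}
Let $(v,w,z)$ be a triangle. For $x\in\{w,z\}$, the function $F_{x,y}$ has no pole on $d_{x,y}$ or on $d_{v,y}$. The differences $D_x=J_{d_{v,y}}(F_{x,y})-I_x$ are
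\[
D_w=\tfrac12(\delta_w+\delta_v),\qquad D_z=-\tfrac12(\delta_z+\delta_v).
\]
\end{prop}

\begin{proof}
Consider $x=w$, and suppose first that $P_y$ is neither $P_w$ nor $P_v$. Let $p$ run along the segment from $m_w$ to $m_v$. It stays in $P_w\cup P_v$, and the closures of both cells contain $P_w$. By Lemma \ref{lem:ray}, the half-line $\RR_+(m_y-p)$ moves from $d_{w,y}$ to $d_{v,y}$ without meeting a pole of $F_{w,y}$. So $D_w=0$.

Otherwise $y\in\{w,v,w^*,v^*\}$. By \eqref{eq:rel}, $F_{w,y}$ is then a linear combination of
\[
F_{w,w}=\frac{b}{(b-\lambda)(b+\lambda)}\qquad\text{and}\qquad F_{w,z}=\frac{-rs}{(b-\lambda)(a+\lambda)},
\]
and the second occurs only for $y\in\{v,v^*\}$. Measure arguments from $b$. Modulo $2\pi$, the possible poles $b$, $-b$, $-a$ have arguments $0$, $\pi$, $\pi-2\theta$. Since $m_v-m_w=a/2$, definition \eqref{eq:d} gives:
\[
\begin{array}{c|c|c|c|c}
y&\text{possible poles}&\arg d_{w,y}&\arg d_{v,y}&\text{poles in between}\\ \hline
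w&\pm b&-\pi/2&-\pi-2\theta&-b\\
v&\pm b,\ -a&-2\theta&-\pi-\theta&-b\\
w^*&\pm b&\pi/2&\pi-2\theta&\text{none}\\
v^*&\pm b,\ -a&-2\theta&-\theta&\text{none}
\end{array}
\]
None of these half-lines contains a pole. In the first two lines the rotation is clockwise, and both $F_{w,w}$ and $F_{w,v}=F_{w,w}+F_{w,z}$ have residue $\frac12$ at $-b$. Fact (ii) gives the value of $D_w$.

For $x=z$, exchange $(w,b)$ with $(z,a)$. All arguments, now measured from $a$, change sign. The residue of $F_{z,z}$ at $-a$ is still $\frac12$, but it is crossed counterclockwise.
\end{proof}

As $F_{v,y}=F_{w,y}+F_{z,y}$, this also proves the first assertion of Theorem \ref{thm:main}. Multiply the relations \eqref{eq:rel} by $\psi_y(-\lambda)$ and integrate, recalling that $d_{x^*,y}=d_{x,y}$. This yields
\begin{align*}
I_v&=(I_w+D_w)+(I_z+D_z),& K_{w,w^*}I_{w^*}&=-I_w,\\
K_{v,v^*}I_{v^*}&=(I_w+D_w)-(I_z+D_z),& K_{z,z^*}I_{z^*}&=I_z .
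\end{align*}
Substituting in \eqref{eq:K}, we find $(KI)_w=-(KI)_z=D_w+D_z$ and $(KI)_v=D_w-D_z$, that is,
\begin{equation}\label{eq:KI}
(KI)_w=-(KI)_z=\tfrac12(\delta_w-\delta_z),\qquad (KI)_v=\delta_v+\tfrac12(\delta_w+\delta_z).
\end{equation}

\subsection{The constant term and conclusion}\label{sec:constant}

\begin{lem}\label{lem:C}
For every triangle, $(KC)_w=(KC)_z=-(KC)_v=\frac12(\delta_w+\delta_z)$.
\end{lem}

\begin{proof}
All terms vanish unless $y$ lies on the inner cycle through $w$ and $z$, so assume that it does. Put $\sigma_x=(-1)^{n(x,y)}$. If $x'$ follows $x$ counterclockwise on the cycle and $x'\ne y$, then $\sigma_{x'}=\eps_{x,x'}\sigma_x$. If $x'=y$, this rule holds with the opposite sign, because the cycle has an odd number of clockwise edges.

When $y$ is of type $w$, we have $C=\sigma/4$. When $y$ is of type $z$, the sign at $y$ is reversed, which moves the exceptional edge one step forward. In both cases $C_{x'}=\eps_{x,x'}C_x$ along every edge of the cycle except the edge $zw$ in the triangle of $y$, whose ends carry the values $C_z=-\frac14$ and $C_w=\frac14$. Hence, for every triangle,
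\[
K_{w,w^*}C_{w^*}=C_w,\qquad K_{z,z^*}C_{z^*}=-C_z,\qquad C_w-C_z=\tfrac12(\delta_w+\delta_z).
\]
Since $C_v=C_{v^*}=0$, the lemma follows from \eqref{eq:K}.
\end{proof}

By fact (i), the column of \eqref{eq:main} indexed by $y$ is $I+C$. Adding \eqref{eq:KI} and Lemma \ref{lem:C} gives $\big(K(I+C)\big)_x=\delta_x$ for $x=w,z,v$. Thus $KK^{-1}=\Id$, and Theorem \ref{thm:main} is proved. \qed

\section{Comparison with the original contours}\label{sec:compare}

The integrand and the constant in \eqref{eq:main} are those of \cite{BdT}. We check here that the cuts of \cite[Section 6.3]{BdT} give the same integrals as ours. This is not used in the proof above.

\medskip
\noindent\underline{\em If $P_x=P_y$}. These are exactly the pairs for which \cite{BdT} fixes the cut by convention, namely its Case 3 and the four exceptions to its Case 2. The branches are written out in Section 6.4 and Appendix A there. The cut lies on the clockwise side of the line $\RR b$ when $y=w$, on the counterclockwise side of $\RR a$ when $y=z$, and between $-a$ and $-b$ when $y=v$. These pole-free sectors contain the half-lines \eqref{eq:d}.

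\medskip
\noindent\underline{\em If $P_x\neq P_y$}. The cut of \cite{BdT} has direction $\hat\yb-\hat\xb$, for a certain vertex $\hat\xb$ of $P_x$ and a certain vertex $\hat\yb$ of $P_y$. Any contour as in the theorem forces the cut to be pole-free, so the last assertion of Theorem \ref{thm:main} applies.

The fact that this particular direction is non-zero and pole-free can also be seen directly. Recall that a train-track is a maximal strip of rhombi glued along parallel edges. The vertex $\hat\xb$ is reached from $\xb$ by crossing those train-tracks of $P_x$ that do not separate $\xb$ from $\yb$. The vertex $\hat\yb$ is reached from $\yb$ by crossing those of $P_y$ that do not separate them or are shared with $P_x$. So a train-track of exactly one of the two cells separates $\hat\xb$ from $\hat\yb$, and a shared one does not.

If $\hat\xb=\hat\yb$, the two cells would have a common vertex and the same train-tracks, and would coincide. We may thus run the proof of Lemma \ref{lem:ray} with $p=\hat\xb$ and $q=\hat\yb$. The maximum of $h$ on $\overline{P_x}$ is attained at $p'=p$, or else at the end $p'=p+c$ of an edge of $\overline{P_x}$. Likewise, its minimum on $\overline{P_y}$ is attained at $q'=q$ or $q'=q-c$. No vertex lies inside an edge, so $p'$ can come after $q'$ only if $[p,q]$ is an edge of both closed cells. The train-track of that edge would be shared and would separate $\hat\xb$ from $\hat\yb$, which is excluded. Hence $h(p')\le h(q')$, and the half-line contains no pole.

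\begin{thebibliography}{BdTR19}

\bibitem[Bax86]{Baxter} R.~J. Baxter. Free-fermion, checkerboard and $Z$-invariant lattice models in statistical mechanics. {\em Proc. Roy. Soc. London Ser. A}, 404:1--33, 1986.

\bibitem[BMS05]{BMS} A.~I. Bobenko, C.~Mercat, and Yu.~B. Suris. Linear and nonlinear theories of discrete analytic functions. Integrable structure and isomonodromic Green's function. {\em J. Reine Angew. Math.}, 583:117--161, 2005.

\bibitem[BdT11]{BdT} C.~Boutillier and B.~de Tili\`ere. The critical $Z$-invariant Ising model via dimers: locality property. {\em Comm. Math. Phys.}, 301:473--516, 2011. Section numbers refer to arXiv:0902.1882.

\bibitem[BdTR19]{BdTR} C.~Boutillier, B.~de Tili\`ere, and K.~Raschel. The $Z$-invariant Ising model via dimers. {\em Probab. Theory Related Fields}, 174:235--305, 2019. arXiv:1612.09082.

\bibitem[CIM23]{CIM} D.~Chelkak, K.~Izyurov, and R.~Mahfouf. Universality of spin correlations in the Ising model on isoradial graphs. {\em Ann. Probab.}, 51, 2023. arXiv:2104.12858.

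\bibitem[CS11]{CS} D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs. {\em Adv. Math.}, 228:1590--1630, 2011. arXiv:0810.2188.

\bibitem[dB81]{dB} N.~G. de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane, I, II. {\em Indag. Math.}, 43:39--66, 1981.

\bibitem[dT07]{dT07} B.~de Tili\`ere. Quadri-tilings of the plane. {\em Probab. Theory Related Fields}, 137:487--518, 2007.

\bibitem[dT21]{dT21} B.~de Tili\`ere. The $Z$-Dirac and massive Laplacian operators in the $Z$-invariant Ising model. {\em Electron. J. Probab.}, 26, 2021. arXiv:1801.00207.

\bibitem[Dub11]{Dubedat} J.~Dub\'edat. Exact bosonization of the Ising model. arXiv:1112.4399, 2011.

\bibitem[Fis66]{Fisher} M.~E. Fisher. On the dimer solution of planar Ising models. {\em J. Math. Phys.}, 7:1776--1781, 1966.

\bibitem[Ken02]{Kenyon} R.~Kenyon. The Laplacian and Dirac operators on critical planar graphs. {\em Invent. Math.}, 150:409--439, 2002. arXiv:math-ph/0202018.

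\bibitem[Mer04]{Mercat} C.~Mercat. Exponentials form a basis of discrete holomorphic functions on a compact. {\em Bull. Soc. Math. France}, 132:305--326, 2004.

\end{thebibliography}

\end{document}
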